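\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak}
\newcommand{\ass}[1]{\par\smallskip\noindent{\sl Assertion} #1.\ }
\begin{document}

\centerline{\bf ISOMETRIES OF CROSS PRODUCTS OF REAL BANACH SPACES}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
\begin{quote}\sl
Let $X(Y_i)$ be the cross product of arbitrary real Banach spaces $Y_i$ with
respect to an arbitrary sequence space $X$. We prove that a surjective
isometry between two such products always permutes the factors of dimension at
least two once both products are suitably refined, and that no refinement is
needed when the outer sequence spaces are prime. For symmetric $X$, we
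determine all Banach spaces $Y$ with $\dim Y\ge2$ such that every isometry of
$X(Y)$ permutes the factors. The proofs rest on a description of all possible
positions of two fibers in a real Banach space, one of which has dimension at
least two. No basis, separability or smoothness is assumed.
\end{quote}

\sect{1. Introduction}

By a {\it sequence space} over a set $\Gamma$ we mean a Banach space $X$ of
real functions on $\Gamma$ which contains the unit vectors $e_i$, with
$\|e_i\|=1$, and in which $|x'|\le|x|$ and $x\in X$ imply $x'\in X$ and
$\|x'\|\le\|x\|$. The $e_i$ need not span $X$. Given nonzero real Banach spaces
$Y_i$, $i\in\Gamma$, their {\it cross product} is
$$
X(Y_i)=\{(y_i): y_i\in Y_i,\ (\|y_i\|)\in X\},\qquad
\|(y_i)\|=\bigl\|(\|y_i\|)\bigr\|_X .
$$
The $Y_i$, viewed as subspaces, are the {\it factors}, and we write $X(Y)$ if
they all equal $Y$. A surjective isometry between cross products is
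{\it canonical} if it maps the factors of one onto the factors of the other.
Our aim is to find all the ways in which an isometry can fail to be canonical.

Over the complex field, Hermitian operators are available for this problem.
They were used by Schneider and Turner \cite{ST} and Kalton and Wood \cite{KW}
for sums of Hilbert spaces, and by Fleming and Jamison \cite{FJ} for certain
sums of general spaces. Over the real field, Rosenthal \cite{R} treated sums of
Hilbert spaces, Gordon and Loewy \cite{GL} spaces with $\Delta$-bases, and
Greim \cite{Gr} $\ell_p$-sums. Skorik and Zaidenberg \cite{SZ} analyzed the
isometry groups of real spaces with a total family of isometric reflections,
such as sequence spaces. For the non-atomic scalar problem, see the recent
paper of Guo and Huang \cite{GH}.

The work closest to ours is that of Li and Randrianantoanina \cite{LR}. They
introduced the fibers of a sequence space and showed that complex isometries
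respect the resulting decomposition \cite[Theorem 3.2]{LR}. Their examples
show that this is false over $\R$. For real spaces they proved
\cite[Theorem 4.1]{LR} that if $X$ and $Y$ are finite dimensional and
symmetric, and $\dim Y\ge2$, then all isometries of $X(Y)$ are canonical,
unless $X=\ell_p^n$ and $Y$ is $\ell_p^m$ or $E_p(2)$. Here $E_p(2)$ is
$\ell_p^2$ with its basis turned by $\pi/4$. The proof classifies certain
compact groups of matrices.

These real results require many isometries of the factors, or a special outer
space. We require neither. We define fibers without reference to coordinates,
so that isometries carry fibers to fibers, and then ask how two fibers can be
placed.

Section 2 answers this question. If a fiber of dimension at least two is
neither orthogonal to nor nested with a second fiber, then the two span an
$\ell_p$-sum of one of three kinds (Theorem 2.3).

Section 3 contains the real counterpart of \cite[Theorem 3.2]{LR}, for
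arbitrary Banach factors. After refinement, every surjective isometry between
cross products is built from isometries of the factors and an isometry of the
outer sequence spaces, and only one dimensional factors can be mixed (Theorem
3.3). This theorem has no hypotheses on the spaces. For prime outer spaces the
refinement is unnecessary (Theorem 3.4). The mixing of one dimensional factors
is unavoidable. It belongs to the scalar problem studied in \cite{SZ}, and we
do not analyze it further.

In Section 4 we extend \cite[Theorem 4.1]{LR} in two directions: to symmetric
$X$ of any dimension with arbitrary $Y$, and to arbitrary $X$ with any finite
dimensional $Y$. An example shows that the resulting criterion fails if both
$X$ and $Y$ are arbitrary.

All spaces are real and all isometries are linear. A subspace $Y$ of $Z$ is an
{\it $L^p$-summand}, $1\le p\le\infty$, if $Z=Y\oplus_pW$ for some $W$; it is
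{\it nontrivial} if $Y\ne0,Z$. The projection onto $Y$ along $W$ is an
{\it $L^p$-projection}. We shall use the following theorem of Behrends
\cite{Be}.
\begin{itemize}
\item[(B)] For $p\ne2$, any two $L^p$-projections commute. A space of dimension
at least three has nontrivial $L^p$-summands for at most one $p$.
\end{itemize}

\sect{2. Fibers of Real Banach Spaces}

The following is a coordinate free form of \cite[Definition 2.1]{LR}.

\head{Definition 2.1} A bounded projection $P$ on a Banach space $Z$ is a
{\it fiber projection}, and its range $Y$ is a {\it fiber}, if
$$
\|y+w\|=\|y'+w\|\quad\hbox{whenever } y,y'\in Y,\ \|y\|=\|y'\|,\ w\in\ker P.
$$

The examples below follow at once from the definition.
\begin{enumerate}
\item The factors of a cross product are fibers.
\item Every $L^p$-summand is a fiber. So is, more generally, the range of an
absolute projection (see \cite{Pa}), for which $\|z\|$ depends only on
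$\|Pz\|$ and $\|z-Pz\|$.
\item A fiber of a fiber of $Z$ is a fiber of $Z$.
\item A rank one projection $P$ is a fiber projection exactly when $I-2P$ is an
isometry.
\end{enumerate}

Call a projection $P$ {\it symmetric} if $I-2P$ is an isometry; then $P$ and
$I-P$ are contractions. Call $z\in Z$ and $\phi\in Z^*$ {\it aligned} if
$\phi(z)=\|\phi\|\,\|z\|$.

\head{Lemma 2.2} {\sl
{\rm(i)} Symmetric projections with the same range are equal. If $P,Q$ are
symmetric and $Q$ leaves the range of $P$ invariant, then $PQ=QP$.

{\rm(ii)} A fiber projection $P$ is symmetric. For $w\in\ker P$, the norm
$\|y+w\|$ is a nondecreasing $1$-Lipschitz function of $\|y\|$, $y\in PZ$.

{\rm(iii)} If $P$ is a fiber projection, so is $P^*$. If $z$ and $\phi$ are
aligned, so are $Pz$ and $P^*\phi$.}

{\sl Proof.} (i) If $P,P'$ have the same range, then $D=P-P'$ satisfies $D^2=0$
and $(I-2P)(I-2P')=I-2D$. The powers $I-2nD$ are isometries, so $D=0$. For the
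second statement take $P'=(I-2Q)P(I-2Q)$.

(ii) Taking $y'=-y$ gives symmetry. For a unit vector $y\in PZ$, the function
$t\mapsto\|ty+w\|$ is even, convex and $1$-Lipschitz.

(iii) If $P^*f=f$ and $P^*\omega=0$, then $\|f+\omega\|$ is the supremum of
$\|f\|\,\|y\|+\omega(w)$ over $y\in PZ$, $w\in\ker P$ with $\|y+w\|\le1$.
Hence $P^*$ is a fiber projection. Let $z,\phi$ be aligned. For $y\in PZ$ with
$\|y\|=\|Pz\|$ we have $\phi(y+z-Pz)\le\phi(z)$, that is,
$\phi(y)\le\phi(Pz)$. Take the supremum over $y$. \qed

In particular, a fiber determines its projection. For the rest of this section
$Y,U$ are fibers of $Z$ with projections $P,Q$, and
$$
E=\overline{Y+U},\qquad N=\ker P\cap\ker Q .
$$
We call $Y$ and $U$ {\it orthogonal} if $PQ=0$. By Lemma 2.2(i), the
projections of orthogonal fibers commute, as do those of nested fibers. We say
that $Y$ and $U$ {\it cross} if they are not orthogonal and neither contains
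the other.

\head{Theorem 2.3} {\sl Suppose that $Y$ and $U$ cross and $\dim Y\ge2$. Then
$E$ is a fiber, and for some $p\in[1,\infty]$ one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $PQ=QP$ and
$E=(Y\cap\ker Q)\oplus_p(Y\cap U)\oplus_p(U\cap\ker P)$, with three nonzero
terms.
\item[{\rm(b)}] $PQ\ne QP$, $p=2$, both $Y$ and $U$ are $L^2$-summands of $E$,
and each of them has a one dimensional $L^2$-summand.
\item[{\rm(c)}] $p\ne2$, and there are unit vectors $y\in Y$ and $w\in\ker P$
such that
$$
Y=Y_0\oplus_p\R y,\quad E=Y_0\oplus_p\R y\oplus_p\R w,\quad
U=\R(y+w),\quad Q(y-w)=0 .
$$
\end{itemize}
In every case $Y$ is a proper $L^p$-summand of $E$, and $Y$ itself has a
nontrivial $L^p$-summand.}

We call $p$ the {\it exponent} of the crossing. The proof is divided into
several lemmas. The first is essentially \cite[Proposition 2.2]{LR}, and its
last step is the argument of Bohnenblust \cite{Bo}.

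\head{Lemma 2.4} {\sl If $Y,U$ cross and $PQ=QP$, then $P+Q-PQ$ is a fiber
projection onto $E$, and {\rm(a)} holds.}

{\sl Proof.} Let $A,B,C$ be the three spaces in (a), in that order. They are
nonzero because $Y,U$ cross. Fix unit vectors $a_0,b_0,c_0$ in them, and let
$a\in A$, $b\in B$, $c\in C$, $r\in N$. Using first $P$ and then $Q$ we get
$$
\|a+b+c+r\|=\bigl\|\,\|a+b\|b_0+c+r\bigr\|=\bigl\|\,\|a+b+c\|b_0+r\bigr\| ,
$$
which proves the first statement. Put $F(s,t)=\|sa_0+tc_0\|$ for $s,t\ge0$.
Then $\|y+c\|=F(\|y\|,\|c\|)$ for $y\in Y$, and $\|a+u\|=F(\|a\|,\|u\|)$ for
$u\in U$. Therefore
$$
\|a+b+c\|=F(F(\|a\|,\|b\|),\|c\|)=F(\|a\|,F(\|b\|,\|c\|)).
$$
Thus $F$ is associative, homogeneous and monotone. The numbers $k_1=1$,
$k_{n+1}=F(k_n,1)$ are nondecreasing and satisfy $F(k_m,k_n)=k_{m+n}$,
$k_{mn}=k_mk_n$ and $k_n\le n$. Hence $k_n=n^{1/p}$ for some $p\in[1,\infty]$.
If $p<\infty$, homogeneity and continuity give $F(s,t)=(s^p+t^p)^{1/p}$. If
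$p=\infty$, then $F(1,1)=1$, and monotonicity gives $F(s,t)=\max(s,t)$. \qed

For $z\in Z$ put $z_0=z$, and let $z_{n+1}=(I-P)z_n$ for even $n$ and
$z_{n+1}=(I-Q)z_n$ for odd $n$. Write $\delta_n(z)=z_n-z_{n+1}$. By Lemma
2.2(ii), $P$ and $Q$ induce fiber projections on any ultrapower of $Z$. We
denote these by the same letters.

\head{Lemma 2.5} {\sl {\rm(i)} We have $\delta_n(z)\to0$ for all $z\in Z$, and
$z_n\to0$ for $z\in E$.

{\rm(ii)} If $PQ\ne QP$, then an ultrapower of $Z$ contains a unit vector $y$
with $Py=y$ and $PQy=cy$, where $0<c<1$.}

{\sl Proof.} Let $R=(I-2P)(I-2Q)$, a surjective isometry, and let
$$
G=I-(P-Q)^2=\tfrac14(2I+R+R^{-1}).
$$
Then $G$ commutes with $P$ and $Q$, and $GP=PQP$, $GQ=QPQ$,
$z_{2n+1}=G^nz_1$.

(i) Expanding $G^n=4^{-n}R^{-n}(I+R)^{2n}$ gives the classical estimate
$\|G^n(I-R)\|\le2\cdot4^{-n}\binom{2n}{n}\to0$. Since $I-R=2(P-Q)(I-2Q)$, we
get $\|G^n(Q-P)\|\to0$. Now $\delta_{2n+1}(z)=G^n(Q-P)z_1$ and
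$\delta_{2n+2}(z)=-P\delta_{2n+1}(z)$, so $\delta_n(z)\to0$. If $z=y+u$ with
$y\in Y$ and $u\in U$, then $z_1=(Q-P)u$, so $z_n\to0$. This extends to $E$
because the maps $z\mapsto z_n$ are contractions.

(ii) We have $R^2\ne I$. By Gelfand's theorem \cite{Ge}, a surjective isometry
of a complex Banach space with spectrum $\{1\}$ is the identity. So the
complexification of $R$ has a spectral value $\zeta\ne\pm1$. The spectrum lies
in the unit circle, hence $\zeta$ is an approximate eigenvalue. It follows that
$c=(2+\zeta+\bar\zeta)/4\in(0,1)$ is an approximate eigenvalue of $G$ on $Z$,
and $Gx=cx$ for some $x\ne0$ in an ultrapower. Since $c\ne1$, the vectors
$Px,Qx$ are not both zero. If $Px\ne0$, normalize $Px$. Otherwise
$QPQx=cQx\ne0$, and we normalize $PQx$. \qed

In the next three lemmas we assume that $y\in Y$ is a unit vector with
$PQy=cy$, $0<c<1$. We put
$$
u=Qy,\qquad w=\frac{u-cy}{1-c},\qquad L=\spn\{y,w\}.
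$$
Then $Pw=0$ and $Qw=u\ne0$, so $L$ is a plane invariant under $P$ and $Q$.

\head{Lemma 2.6} {\sl There is $f=P^*f$ with $\|f\|=f(y)=1$ such that, with
$g=Q^*f$ and $M=\ker f\cap\ker g$, the following hold.

{\rm(i)} $g$ is aligned with $u$, $g(u)=c$, $Z=L\oplus M$, and $M$ is
invariant under $P$ and $Q$. Moreover $Y_0:=PM=Y\cap\ker f$ and
$U_0:=QM=U\cap\ker g$.

{\rm(ii)} Every nonzero $z\in L+N$ is aligned with a norm one functional that
vanishes on $Y_0+U_0$.}

{\sl Proof.} (i) The set $K=\{f:P^*f=f,\ \|f\|=f(y)=1\}$ is nonempty, convex
and weak$^*$ compact. For $f\in K$, Lemma 2.2(iii) shows that $Q^*f$ is aligned
with $u$, and $P^*Q^*f$ with $cy$. Also $(P^*Q^*f)(y)=f(u)=c$. So
$c^{-1}P^*Q^*$ maps $K$ into itself. By the Markov--Kakutani theorem it has a
fixed point $f$. The relations $P^*f=f$, $P^*g=cf$ and $Q^*f=Q^*g=g$ show that
$M$ is invariant and identify $PM$ and $QM$. Since $f(y)=1$, $f(w)=0$ and
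$g(w)=c$, we have $Z=L\oplus M$.

(ii) By Lemma 2.2(ii), the operators
$$
\pi_1x=f(x)y+(I-P)x,\qquad \pi_2x=c^{-1}g(x)u+(I-Q)x
$$
are contractions. They fix $L+N$ pointwise. The same fixed point theorem gives
a norm one $\phi$ aligned with $z$ such that $\phi=\phi\pi_2\pi_1$. Its
restriction $\psi$ to $M$ satisfies $\psi=\psi(I-Q)(I-P)$. Hence $\psi P=0$,
and $\eta=\psi Q$ satisfies $\eta P=\eta Q=\eta$. With $R$ as in Lemma 2.5 we
get $\psi R^n=\psi-2n\eta$ for all $n$. Therefore $\eta=0$. \qed

A functional as in (ii) will be called {\it admissible} for $z$. Consider the
following condition.
\begin{itemize}
\item[(H)] $\R y$ is an $L^2$-summand of $Y$, the plane $L$ is Euclidean, and
for each $r\in N$ the norm $\|\ell+r\|$, $\ell\in L$, depends only on
$\|\ell\|$.
\end{itemize}
The next lemma is the main step.

\head{Lemma 2.7} {\sl If $\dim QY\ge2$, then {\rm(H)} holds.}

{\sl Proof.} The vectors $e\in Y_0$ with $x:=Qe\ne0$ are dense in $Y_0$. Fix
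one, and consider the positive convex functions
$$
a(t)=\|e+ty\|,\qquad m(s)=\|x+su\| .
$$
For each $t$ choose a norm one functional $f_t=P^*f_t$ aligned with $e+ty$, and
put $\beta(t)=f_t(y)$ and $\gamma(t)=f_t(x)$. Then $\beta(t)$ is a subgradient
of $a$ at $t$, so $\beta(t)\to\pm1$ as $t\to\pm\infty$. We proceed by four
assertions.

\ass{1} Let $r\in N$ and $\sigma\in\R$. Let $\phi$ be admissible for
$y+\sigma w+r$, and put $b=\phi(y)$, $d=\phi(w)$. Then for every $t$ there is a
functional $\psi$ aligned with $x+su$, where $s=t+\sigma a(t)$, such that
\begin{equation}\label{star}
\psi(x)=b\gamma(t),\qquad \psi(u)=cb\beta(t)+(1-c)d .
\end{equation}

Since $\phi$ vanishes on $Y_0$, we have $P^*\phi=bf$, and $b\ge0$ by Lemma
2.2(iii). Put
$$
z'=\frac{e+ty}{a(t)}+\sigma w+r,\qquad \phi'=bf_t+(\phi-bf).
$$
As $P$ and $P^*$ are fiber projections, $\|z'\|=\|y+\sigma w+r\|$ and
$\|\phi'\|=1$. Also $\phi'(z')=b+\phi(\sigma w+r)=\|z'\|$. Hence
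$\psi=Q^*\phi'$ is aligned with $Qz'=(x+su)/a(t)$. Formula (\ref{star})
follows from $\phi(x)=f(x)=0$ and $u=cy+(1-c)w$.

\smallskip
Testing with $g$ gives $m(s)\ge|s|\,\|u\|$. Since $m$ is $\|u\|$-Lipschitz, the
set $\Omega=\{s:m(s)>|s|\,\|u\|\}$ is an open interval containing $0$. For any
$\psi$ aligned with $x+su$ we have
\begin{equation}\label{om}
s\in\Omega,\ \psi(x)=0\ \Longrightarrow\ \psi=0;\qquad\quad
s\notin\overline\Omega\ \Longrightarrow\ \psi(x)=0 .
\end{equation}
In the first case this is because
$\|\psi\|m(s)=s\psi(u)\le\|\psi\|\,|s|\,\|u\|$. In the second case the tangent
to the graph of $m$ at $s$ passes through the origin.

For each $\sigma$ choose $\phi_\sigma$ admissible for $y+\sigma w$, with
values $b_\sigma,d_\sigma$ at $y,w$. We take $\phi_0=f$ and
$\phi_{-\sigma}=\phi_\sigma(2P-I)=2b_\sigma f-\phi_\sigma$, so that $b_\sigma$
is even and $d_\sigma$ is odd in $\sigma$. Since
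$b_\sigma+\sigma d_\sigma=\|y+\sigma w\|$, the numbers $b_\sigma,d_\sigma$ are
never both zero, and $d_\sigma\ne0$ for large $\sigma$.

\ass{2} $\Omega=\R$, and $\gamma(t)\ne0$, $b_\sigma\ne0$ for all $t,\sigma$.

By (\ref{star}) and (\ref{om}),
\begin{equation}\label{bad}
\gamma(t)=0,\ \ t+\sigma a(t)\in\Omega\quad\Longrightarrow\quad
cb_\sigma\beta(t)+(1-c)d_\sigma=0,\ \ b_\sigma\ne0 .
\end{equation}
Suppose that $\gamma=0$ on $(0,\infty)$. For $t_0>0$, (\ref{bad}) with
$\sigma=-t_0/a(t_0)$ shows that $\beta$ is constant near $t_0$. So $\beta$ is
constant on $(0,\infty)$. With $\sigma=0$ we get $\beta(t)=0$ for small $t>0$,
which contradicts $\beta(t)\to1$. The same argument applies to $(-\infty,0)$.
Thus $\gamma$ is nonzero at two distinct points.

Let $\gamma(t)\ne0$ and $t+\sigma a(t)\in\Omega$. Then $b_\sigma\ne0$, since
otherwise (\ref{star}) and (\ref{om}) would give $d_\sigma=0$ as well. Hence
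$b_{-\sigma}\gamma(t)\ne0$, and $t-\sigma a(t)\in\overline\Omega$ by
(\ref{om}). So $\overline\Omega$ is symmetric about $t$. An interval with two
centers of symmetry is the whole line. Therefore $\Omega=\R$, and
$b_\sigma\ne0$ for every $\sigma$. Finally, if $\gamma(t)=0$ for some $t$,
then (\ref{bad}) gives first $\beta(t)=0$ and then $d_\sigma=0$ for all
$\sigma$, which is false.

\ass{3} There is $\lambda>0$ such that $\psi(u)=\lambda s\,\psi(x)$ whenever
$\psi$ is aligned with $x+su$.

Outside a countable set, $m$ is differentiable and
$m(s)-sm'(s)\ge m(s)-|s|\,\|u\|>0$. So $h=m'/(m-sm')$ is defined there and is
locally bounded. At such points $\psi(u)=\|\psi\|m'(s)$ and
$\psi(x)=\|\psi\|(m(s)-sm'(s))$, whence $\psi(u)=h(s)\psi(x)$. By
(\ref{star}), for every $t$ and almost every $\sigma$,
$$
h(t+\sigma a(t))=\frac{c\beta(t)+(1-c)d_\sigma/b_\sigma}{\gamma(t)} .
$$
Since $d_\sigma/b_\sigma$ is odd, $h(t+s)+h(t-s)$ is almost everywhere
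independent of $s$. Thus the distribution $h'$ is invariant under the
reflection about every point $t$, hence under all translations. So
$h(s)=\lambda s+\mu$ almost everywhere.

Put $q(s)=1+\mu s+\lambda s^2$. Almost everywhere we have
$q=m/(m-sm')\ge1/2$ and $m'/m=h/q$. Since $m$ is not constant, it follows that
$\lambda>0$. Moreover $(\log(m^2/q))'=\mu/q$, and $m^2/q$ has the same limit
$\|u\|^2/\lambda$ at $+\infty$ and $-\infty$. Hence $\mu=0$ and $m^2$ is a
multiple of $1+\lambda s^2$. So $m$ is smooth and $h(s)=\lambda s$ everywhere.

\ass{4} Condition (H) holds.

In the notation of Assertion 1 we now have, for every $t$,
$$
cb\beta(t)+(1-c)d=\lambda b\gamma(t)\,(t+\sigma a(t)).
$$
The choice $\phi=f$, $\sigma=0$ gives $c\beta(t)=\lambda\gamma(t)t$. So in
general $(1-c)d=\lambda\gamma(t)a(t)\sigma b$. The choice $\phi=\phi_1$ shows
that $\kappa=\lambda\gamma(t)a(t)$ does not depend on $t$. Then
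$c\beta(t)=\kappa t/a(t)$, and letting $t\to\infty$ we find $\kappa=c$. Thus
\begin{equation}\label{fin}
\beta(t)=t/a(t),\qquad (1-c)d=c\sigma b .
\end{equation}
The first identity integrates to $\|e+ty\|^2=\|e\|^2+t^2$. By density,
$Y=Y_0\oplus_2\R y$.

Give $L$ the inner product with
$|\xi y+\eta w|^2=\xi^2+\frac c{1-c}\eta^2$. Fix $r\in N$ and let
$\Phi(\ell)=\|\ell+r\|$. If $\Phi$ is differentiable at
$\ell=\xi(y+\sigma w)$, $\xi\ne0$, then its differential is $\pm\phi|_L$, where
$\phi$ is admissible for $y+\sigma w+r/\xi$. By (\ref{fin}) this is a multiple
of $\langle\,\cdot\,,\ell\rangle$. So the angular derivative of the Lipschitz
function $\Phi$ vanishes almost everywhere, and $\Phi(\ell)$ depends only on
$|\ell|$. For $r=0$ this gives $\|\ell\|=|\ell|$, and (H) follows. \qed

\head{Lemma 2.8} {\sl Let $\dim Y\ge2$. Then either {\rm(H)} holds, or
$c=1/2$, $\|w\|=1$, $Y_0\subset\ker Q$, and
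$Y+L=Y_0\oplus_p\R y\oplus_p\R w$ is a fiber, with $p\ne2$.}

{\sl Proof.} By Lemma 2.7 we may assume that $QY_0=0$. Let $S=I-2Q$. The fiber
projection $P'=SPS$ fixes $Y_0$, vanishes on $N$, and has range
$Y'=Y_0\oplus\R Sy$. Moreover
$$
Sy=(1-2c)y-2(1-c)w,\qquad P'y=(1-2c)Sy,\qquad PP'y=(1-2c)^2y .
$$
If $c\ne1/2$, then $P'Y=Y'$ has dimension at least two. Lemma 2.7 applies to
$P,P',y$, with the same plane $L$, and yields (H).

If $c=1/2$, then $w=-Sy$ is a unit vector and $PY'\subset Y'$. So $P$ and $P'$
commute, and $Y,Y'$ cross. By Lemma 2.4,
$Y+Y'=\R y\oplus_pY_0\oplus_p\R w$ is a fiber whose projection vanishes on $N$.
If $p=2$, this gives (H). \qed

\medskip
{\sl Proof of Theorem 2.3.} By Lemma 2.4 we may assume that $PQ\ne QP$. We
first work in the ultrapower provided by Lemma 2.5, keeping the same notation
there. Since $QPu=cu$, Lemma 2.8 also applies to $Q,P,u/\|u\|$ when
$\dim U\ge2$, and the plane $L$ is the same.

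\noindent Case 1. Suppose that $L$ is not Euclidean. Then the second
alternative of Lemma 2.8 holds, and $u=(y+w)/2$. If $\dim U\ge2$, we also have
$U_0\subset\ker P$ and $U+L=U_0\oplus_q\R(y+w)\oplus_q\R(y-w)$ for some $q$.
(The complement supplied by Lemma 2.8 is $U\cap\ker P$. This is $U_0$, because
$g=f$ on $U$.) For unit vectors $e\in Y_0$ and $e'\in U_0$, the fiber property
gives
$$
2^{1/q}=\|y+e'\|=\|e+e'\|=\bigl\|e+u/\|u\|\bigr\|=2^{1/p}.
$$
On the other hand, $2=\|(y+w)+(y-w)\|=2^{1/q}2^{1/p}$. So $p=2$, a
contradiction. Hence $\dim U=1$. Then $U$ is unchanged by taking the
ultrapower, and $y=c^{-1}Pu$ lies in the original space $Z$. Lemma 2.8, applied
in $Z$, shows that $E$ is a fiber and that (c) holds.

\noindent Case 2. Suppose that $L$ is Euclidean. By Lemma 2.8, (H) holds and
$\R u$ is an $L^2$-summand of $U$. A vector spanning an $L^2$-summand has a
unique norming functional, so $Y=Y_0\oplus_2\R y$ and $U=U_0\oplus_2\R u$. The
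contractive projections $P|_L$ and $Q|_L$ are orthogonal projections.

Let $\ell\in L$, $v\in M\cap E$ and $r\in N$. Replacing
$P(\ell+v)=f(\ell)y+Pv$ by the multiple $\|P(\ell+v)\|y$, we obtain
$$
\|\ell+v+r\|=\|\ell'+v_1+r\|,\qquad \ell'\in L,\quad
\|\ell'\|^2=\|\ell\|^2+\|\delta_0(v)\|^2 .
$$
Do the same with $Q$ and $u$, and continue alternately. Since $v_n\to0$,
condition (H) gives
$$
\|\ell+v+r\|=\|\rho y+r\|,\qquad
\rho^2=\|\ell\|^2+\sum_{n\ge0}\|\delta_n(v)\|^2 .
$$
Taking $r=0$ shows that $\rho=\|\ell+v\|$. In particular
$E=L\oplus_2(M\cap E)$. Comparing the formula for $v$ with that for $(I-P)v$,
we get $\|v\|^2=\|Pv\|^2+\|(I-P)v\|^2$. The roles of $P$ and $Q$ can be
exchanged, so we have proved the following.
\begin{itemize}
\item[$(*)$] $P|_E$ and $Q|_E$ are $L^2$-projections, and for each $r\in N$
the norm $\|x+r\|$, $x\in E$, depends only on $\|x\|$.
\end{itemize}
Statement $(*)$ passes from the ultrapower to the original space $Z$, to which
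we now return.

To see that $E$ is a fiber it remains to show that $Z=E\oplus N$. Lemma 2.5(i)
gives $E\cap N=0$. Together with $(*)$, it also gives
$\|x\|^2=\sum_k\|\delta_k(x)\|^2$ for $x\in E$. For $z\in Z$ and even $n,n'$
we have $z_n-z_{n'}\in E$, so
$$
\|z_n-z_{n'}\|^2=\sum_{k\ge0}\|\delta_{n+k}(z)-\delta_{n'+k}(z)\|^2 .
$$
Take $n=0$ and let $n'\to\infty$. By Fatou's lemma,
$\sum_k\|\delta_k(z)\|^2\le4\|z\|^2$. The same identity now shows that
$(z_{2n})$ is Cauchy. Since $\delta_n(z)\to0$, the whole sequence $(z_n)$
converges. Its limit $r$ lies in $N$, and $z-r\in E$.

Finally we produce the one dimensional summands. We use the standard argument
showing that the center of a cubic form is commutative (cf.\ \cite{Ha}). Let
$F(z)=\|z\|^2$ on $E$. Derivatives are taken in the sense of distributions, on
any finite dimensional subspace of $E$ containing the vectors involved. By
$(*)$,
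$$
\partial_{Pa}\partial_bF=\partial_{Pa}\partial_{Pb}F=\partial_a\partial_{Pb}F,
$$
and likewise for $Q$. So $C(a,b,b')=\partial_a\partial_b\partial_{b'}F$
satisfies
$$
C(PQa,b,b')=C(a,Pb,Qb')=C(QPa,b,b') .
$$
Let $x=(PQ-QP)a$ with $a\in E$. It follows that the third difference of $F$
with steps $x,b,b'$ vanishes for all $b,b'\in E$. Thus $F(z+x)-F(z)$ is a
continuous affine function of $z$. By homogeneity,
$$
\|z+tx\|^2=\|z\|^2+2t\xi(z)+t^2\|x\|^2
$$
for some $\xi\in E^*$, and $\xi(x)=\|x\|^2$. So $\R x$ is an $L^2$-summand of
$E$, and of every closed subspace of $E$ containing $x$.

For $a\in E\cap\ker P$ we have $x=PQa\in Y$. If all these vectors were zero,
Lemma 2.2(i) would show that $I-P$ and $Q$ commute on $E$. Then $QY\subset Y$,
so $PQ=QP$ on $Z$, contrary to our assumption. Hence $Y$ has a one dimensional
$L^2$-summand. By symmetry so has $U$, and (b) holds. \qed

\head{Corollary 2.9} {\sl Let $Y$ be a fiber with $\dim Y\ge2$. Suppose that
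$Y$ is a proper $L^p$-summand of a fiber $E_1$ and a proper $L^q$-summand of a
fiber $E_2$. Then $p=q$, and $\overline{E_1+E_2}$ is a fiber having $E_1$ and
$E_2$ as $L^p$-summands. In particular, all crossings of $Y$ have the same
exponent.}

{\sl Proof.} Both $E_1$ and $E_2$ have dimension at least three. If they are
equal, use (B). If they cross, we are in case (a) or (b) of Theorem 2.3, and by
(B) the exponent equals both $p$ and $q$. Otherwise we may assume that
$E_2\subsetneq E_1=Y\oplus_pW$. Then $E_2$ crosses the fiber $W$, their
projections commute, and $E_2+W=E_1$. Apply Lemma 2.4 and (B). \qed

\sect{3. Isometries of Cross Products}

Let $Z=X(Y_i)_{i\in\Gamma}$. For $S\subset\Gamma$, let $P_S$ be the coordinate
projection, which is symmetric, and let $Z_S$ be its range. Define $X_S$ in the
same way. We call $S$ a {\it coordinate fiber} if $X_S$ is a fiber of $X$, or
equivalently if $Z_S$ is a fiber of $Z$. These are the fibers of \cite{LR},
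together with $\emptyset$ and $\Gamma$. A two point coordinate fiber on which
the norm of $X$ is the $\ell_p$ norm is called an {\it $\ell_p$-pair}.

The projections $P_i$ separate points. This has the following consequence.
\begin{itemize}
\item[(C)] A fiber that crosses no factor, and is contained in no factor,
equals $Z_S$ for a coordinate fiber $S$ with at least two points.
\end{itemize}
Indeed, its projection $P$ satisfies $P_iP=P_i$ or $P_iP=0$ for every $i$.

Let $\Gamma_0=\{i:\dim Y_i=1\}$ and $\Gamma_1=\Gamma\setminus\Gamma_0$. We
identify the one dimensional factors with $\R$, and write the elements of $Z$
as $(x,(y_i)_{i\in\Gamma_1})$ with $x\in X_{\Gamma_0}$. For a second product
$Z'=X'(U_j)_{j\in\Lambda}$ we use the corresponding symbols $Q_S$, $\Lambda_0$
and $\Lambda_1$. A surjective isometry $T:Z\to Z'$ is {\it standard} if
$$
\{TY_i:i\in\Gamma_1\}=\{U_j:j\in\Lambda_1\}.
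$$

\head{Proposition 3.1} {\sl The standard isometries are exactly the maps
\begin{equation}\label{std}
T\bigl(x,(y_i)_{i\in\Gamma_1}\bigr)
=\bigl(T_0x,(S_jy_{\pi(j)})_{j\in\Lambda_1}\bigr),
\end{equation}
where $\pi:\Lambda_1\to\Gamma_1$ is a bijection, the $S_j:Y_{\pi(j)}\to U_j$
are surjective isometries, and $(x,(t_i))\mapsto(T_0x,(t_{\pi(j)}))$ is an
isometry of $X$ onto $X'$. A standard isometry is canonical if $\Gamma_0$ has
at most one point.}

{\sl Proof.} Such maps are clearly standard isometries. Conversely, let
$TY_{\pi(j)}=U_j$ for $j\in\Lambda_1$. By Lemma 2.2(i), $TP_{\pi(j)}=Q_jT$. So
$T$ maps $Z_{\Gamma_0}=\bigcap_{i\in\Gamma_1}\ker P_i$ onto $Z'_{\Lambda_0}$,
and the same lemma gives $TP_{\Gamma_0}=Q_{\Lambda_0}T$. This proves
(\ref{std}). To obtain the isometry of $X$ onto $X'$, restrict each $y_i$ to
the multiples of a fixed unit vector. The last statement is immediate from
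(\ref{std}). \qed

The next lemma shows that a factor is involved in a crossing of type (c) only
as half of a copy of $E_p(2)$.

\head{Lemma 3.2} {\sl Let $Y$ be a fiber of $X'(U_j)$ with $\dim Y\ge2$.
Suppose that $Y$ crosses a factor $U_j=\R(y+w)$ as in Theorem {\rm2.3(c)}. Then
$\R(y-w)$ is also a factor $U_k$, and $\{j,k\}$ is a coordinate fiber.}

{\sl Proof.} Let $P$ be the projection onto $Y$. Choose $k$ with
$Q_k(y-w)\ne0$. Then $k\ne j$, so $Q_k(y+w)=0$ and $Q_ky=-Q_kw\ne0$. As
$y\in Y$ and $w\in\ker P$, the projections $Q_k$ and $P$ do not commute. So
$U_k$ crosses $Y$, with the same exponent $p\ne2$ by Corollary 2.9. This
crossing must be of type (c), say $U_k=\R(y'+w')$.

By Corollary 2.9, the lines through $y,w,y',w'$ are $L^p$-summands of a single
fiber. By (B), any two of them are equal or orthogonal. A line orthogonal to
both $\R y'$ and $\R w'$ is annihilated by the projection onto the fiber
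$\R y'\oplus_p\R w'$, and hence by $Q_k$. Since $Q_ky$ and $Q_kw$ are nonzero,
we get $y'=\pm y$ and $w'=\pm w$. As $U_k\ne U_j$, we have $U_k=\R(y-w)$.
Finally, $U_j+U_k=\R y\oplus_p\R w$ is a fiber. \qed

If each factor is itself written as a cross product, $Y_i=A_i(W_{ik})_k$, then
$$
X(Y_i)_i=\widetilde X(W_{ik})_{i,k},\qquad\hbox{where }\widetilde X=X(A_i)_i .
$$
We call the right hand side a {\it refinement} of the left. We can now describe
all isometries between cross products.

\head{Theorem 3.3} {\sl Let $T:X(Y_i)\to X'(U_j)$ be a surjective isometry
between arbitrary cross products of real Banach spaces. Then the two products
have refinements with respect to which $T$ has the form {\rm(\ref{std})}.

If all the $Y_i$ and $U_j$ have dimension at least two and no one dimensional
$L^2$-summand, then the nonzero spaces $Y_i\cap T^{-1}U_j$ and $TY_i\cap U_j$
are the factors of refinements with respect to which $T$ is canonical.}

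{\sl Proof.} We identify the two spaces by $T$. We have to find refinements
having the same factors of dimension at least two.

In a factor $Y$, take a maximal family $(\pi_\alpha)$ of pairwise orthogonal
rank one $L^2$-projections. For finite sums we have
$$
\|y\|^2=\sum\|\pi_\alpha y\|^2+\Bigl\|y-\sum\pi_\alpha y\Bigr\|^2 .
$$
So $\sum_\alpha\pi_\alpha$ converges strongly to an $L^2$-projection. Thus $Y$
is the $\ell_2$-sum of a family of lines and of a space, possibly zero, with no
one dimensional $L^2$-summand. After refining both products in this way, we may
assume that no factor of dimension at least two has a one dimensional
$L^2$-summand. Such a factor is involved in no crossing of type (b).

Fix $i$ with $\dim Y_i\ge2$. By Theorem 2.3 and Lemma 3.2, the indices $j$
with $Q_jP_i\ne P_iQ_j$ fall into disjoint pairs $\{j,k\}$ with
$U_j=\R(y+w)$, $U_k=\R(y-w)$, where $y\in Y_i$ and $w\in\ker P_i$ are unit
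vectors. Partition $\Lambda$ into blocks $B$, namely these pairs and the
remaining singletons. Then $P_i$ leaves the range of each $Q_B$ invariant, so
it commutes with $Q_B$. Put $W_B=Q_BY_i$. This is $Y_i\cap U_j$ for a singleton
$\{j\}$, and $\R y$ for a pair.

Since the $Q_B$ separate points, $z\in Y_i$ if and only if $Q_Bz\in W_B$ for
all $B$. For such $z$ and for $j\in B$ we have $\|Q_jz\|=\theta_j\|Q_Bz\|$,
where $\theta_j=1$ for a singleton and $\theta_j=\|y+w\|/2$ for a pair. Hence
$Y_i=A_i(W_B)$. Here $A_i$ is the sequence space over $\{B:W_B\ne0\}$ defined
by the norm
$$
\|\alpha\|=\bigl\|(\theta_j\alpha_{B(j)})_{j\in\Lambda}\bigr\|_{X'},
$$
where $B(j)$ is the block containing $j$, and $\alpha_B=0$ if $W_B=0$.

Doing this for every $i$ with $\dim Y_i\ge2$ refines the first product. If
$\dim(Y_i\cap U_j)\ge2$, then $P_i$ and $Q_j$ commute, since (b) and (c) are
both excluded. So the new factors of dimension at least two are exactly the
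spaces $Y_i\cap U_j$ of dimension at least two. This description is symmetric
in the two products, so the corresponding refinement of the second product has
the same factors of dimension at least two.

Under the hypothesis of the last statement, the preliminary refinement is
unnecessary and all blocks are singletons. \qed

Call $X$ {\it prime} if $\Gamma$ has at least two points, $X$ is not
$\ell_p^2$ with its usual basis for any $p$, and $\Gamma$ is the only
coordinate fiber with more than one point. For prime $X$, the factors of
dimension at least two can be recovered from the norm alone.

\head{Theorem 3.4} {\sl Let $X$ be prime and $Z=X(Y_i)$. Then every fiber
$F\ne Z$ with $\dim F\ge2$ is contained in a factor. Consequently, if $X$ and
$X'$ are prime, every surjective isometry of $X(Y_i)$ onto $X'(U_j)$ has the
form {\rm(\ref{std})}.}

{\sl Proof.} A crossing of type (c) between a fiber of dimension at least two
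and a factor forces $\dim Z\ge3$. By Lemma 3.2, it also gives a two point
coordinate fiber $S$ with $\dim Z_S=2$. This is impossible for prime $X$.
Together with (C), this shows that a proper fiber of dimension at least two
which lies in no factor must cross some factor as in (a) or (b).

Suppose that $F$ is such a fiber. Then some $Y_i$ is a proper $L^p$-summand of
the fiber $E=\overline{F+Y_i}$, and $\dim E\ge3$. If $E=Z$, then $P_i$ is an
$L^p$-projection, so $\Gamma\setminus\{i\}$ is a coordinate fiber. It must be a
singleton, and then $X=\ell_p^2$, a contradiction. If $E\ne Z$, then $E$ in
turn crosses some $Y_k$ as in (a) or (b). By (B) the exponent is again $p$. So
$Y_i$ and $Y_k$ are orthogonal $L^p$-summands of the fiber
$\overline{E+Y_k}$, and $Y_i\oplus_pY_k$ is an $L^p$-summand of it. Thus
$\{i,k\}$ is an $\ell_p$-pair, which a prime space cannot have.

Hence the factors of dimension at least two are exactly the maximal elements
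among the proper fibers of dimension at least two. Surjective isometries
preserve this description, and Proposition 3.1 applies. \qed

We add some remarks on these theorems.
\begin{enumerate}
\item In case (i) of \cite[Theorem 2.4]{LR}, where the factors are the maximal
coordinate fibers, the outer space is prime or $\ell_p^2$. When it is prime,
Theorem 3.4 shows that the conclusion of \cite[Theorem 3.2]{LR} remains true
over $\R$ for all factors of dimension at least two.

\item The map $T_0$ need not be a signed permutation, even for prime $X$.
An example is the rotation by $\pi/4$ of a plane whose unit ball is a regular
octagon.

\item A nonzero complex space has real dimension at least two. So for prime
outer spaces and arbitrary complex factors, every surjective isometry, even a
real linear one, is canonical.

\item Theorem 3.3 does not use maximal coordinate fibers, and in infinite
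dimensions these need not exist. Let $A$ be $\R^2$ with the norm
$$
\|(s,t)\|_A=\max\{|s|,\ |t|,\ \tfrac23(|s|+|t|)\}.
$$
Put $X_1=\R$ and $X_{n+1}=A(X_n,\R)$, and let $X$ be the completion of
$\bigcup X_n$. Every $\{1,\dots,n\}$ is a coordinate fiber. Any two coordinates
carry the norm of $A$, so by Lemma 2.4 no two coordinate fibers cross. Hence
every proper coordinate fiber is finite, and none is maximal.
\end{enumerate}

\sect{4. Isometries of the Spaces $X(Y)$}

In this section $\dim X\ge2$ and $\dim Y\ge2$. There are two ways to produce
isometries of $X(Y)$ that are not canonical.
\begin{enumerate}
\item Call $(X,Y)$ {\it exceptional} if, for some $p$, the space $X$ has an
$\ell_p$-pair $\{i,k\}$ and $Y=Y'\oplus_pY''$ with $Y',Y''\ne0$. Exchanging
the $Y'$-components of the $i$th and $k$th coordinates is then an isometry
which is not canonical (cf.\ \cite{Gr} and \cite[Section 4, Example 5]{LR}).

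\item Let $A$ be the plane in Remark 4 above. Put $V_0=\R$ and
$V_{n+1}=A(V_n)$. Embed $V_n$ in $V_{n+1}$ by $j_0(t)=(t,0)$ and
$j_{n+1}=j_n\times j_n$. The completed inductive limit $Y$ is isometric to
$A(Y)$. Let $X=A(A,\R)$. Then $X(Y)=A(A(Y),Y)$, and exchanging the two
isometric spaces $A(Y)$ and $Y$ is an isometry which is not canonical. Yet $X$
has no $\ell_p$-pair, so $(X,Y)$ is not exceptional.
\end{enumerate}

The second example shows that some hypothesis is needed in the following
theorem. We call $X$ {\it symmetric} if every permutation of $\Gamma$ induces
an isometry of $X$.

\head{Theorem 4.1} {\sl Let $X$ be a sequence space and $Y$ a real Banach
space, both of dimension at least two. Assume one of the following.
\begin{itemize}
\item[{\rm(i)}] $X$ is symmetric or prime.
\item[{\rm(ii)}] $Y$ is not isometric to a proper fiber of itself. This holds,
for instance, if $\dim Y<\infty$.
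\end{itemize}
Then every surjective isometry of $X(Y)$ is canonical if and only if $(X,Y)$ is
not exceptional.}

{\sl Proof.} Necessity is Example 1. Suppose that $(X,Y)$ is not exceptional,
and let $T$ be a surjective isometry. Denote the factors by $Y_i$, and put
$U_j=TY_j$. Each $U_j$ is non-orthogonal to some $Y_i$, and conversely. So it
suffices to show that $Y_i$ and $U_j$ never cross and are never properly
nested.

(i) For prime $X$, use Theorem 3.4 and Proposition 3.1. Let $X$ be symmetric
and not prime. We claim that $X$ has an $\ell_p$-pair for some $p$. This is
clear if $X=\ell_p^2$. Otherwise there is a coordinate fiber $S\ne\Gamma$ with
at least two points. Take $i\in S$ and $k\notin S$. By symmetry,
$S'=(S\setminus\{i\})\cup\{k\}$ is a coordinate fiber. Lemma 2.4, applied to
$X_S$ and $X_{S'}$, shows that $\{i,k\}$ is an $\ell_p$-pair.

By symmetry, every two point set is an $\ell_p$-pair. Thus each $Y_i$ is a
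proper $L^p$-summand of a fiber. If $Y_i$ crossed any fiber, the exponent would
be $p$ by Corollary 2.9, and $(X,Y)$ would be exceptional by Theorem 2.3. So
the $Y_i$ cross no fiber, and the same is true of the $U_j$.

Suppose that $U_j\subsetneq Y_i$. Since $Y_i\ne X(Y)$ and the projections onto
the $U_k$ separate points, some $U_k$ is not contained in $Y_i$. This $U_k$ is
orthogonal to $U_j$, so it does not contain $Y_i$. It is therefore orthogonal
to $Y_i$. But then the fiber $U_j+U_k$ crosses $Y_i$, a contradiction. The case
$Y_i\subsetneq U_j$ is symmetric.

(ii) Proper nesting is excluded by the hypothesis. Suppose that $U_j$ crosses
$Y_i$, with exponent $p$. Then $Y$ has a nontrivial $L^p$-summand. Since
$U_j\not\subset Y_i$, there is $k\ne i$ such that $Y_k$ is not orthogonal to
$U_j$. Also $Y_k\ne U_j$, so they cross. By Theorem 2.3 and Corollary 2.9, the
fibers $\overline{U_j+Y_i}$ and $\overline{U_j+Y_k}$ are $L^p$-summands of a
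single fiber, and hence so are $Y_i$ and $Y_k$. Thus $\{i,k\}$ is an
$\ell_p$-pair, and $(X,Y)$ is exceptional, a contradiction. \qed

If $X$ is symmetric and has an $\ell_p$-pair, then by induction its norm is the
$\ell_p$ norm on finitely supported vectors. This gives the following extension
of \cite[Theorem 4.1]{LR}.

\head{Corollary 4.2} {\sl Let $X$ have a normalized $1$-symmetric basis,
finite or infinite, and let $Y$ be any real Banach space, both of dimension at
least two. Then $X(Y)$ has a surjective isometry which is not canonical if and
only if, for some $p$, the space $X$ is $\ell_p(\Gamma)$ with its usual basis
$($or $c_0(\Gamma)$, if $p=\infty)$ and $Y$ has a nontrivial $L^p$-summand.}

We finish by identifying the spaces $Y$ for which no condition on $X$ is
needed.

\head{Corollary 4.3} {\sl Let $\dim Y\ge2$. All surjective isometries of
$X(Y)$ are canonical for every sequence space $X$ if and only if $Y$ has no
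nontrivial $L^p$-summand for any $p$, and $Y$ is not isometric to $A(Y)$ for
any sequence space $A$ with $\dim A\ge2$.}

{\sl Proof.} For necessity, take $X=\ell_p^2$ and $X=A\oplus_1\R$ respectively,
and argue as in Examples 1 and 2. Conversely, assume both conditions, and use
the notation of the proof of Theorem 4.1. By Theorem 2.3, no $Y_i$ crosses any
$U_j$. If $Y_i\subsetneq U_j$, then (C) gives $U_j=X_S(Y)$ for a set $S$ with
at least two points, which is excluded. The case $U_j\subsetneq Y_i$ is
symmetric. \qed

\end{document}
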